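\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{Quantum Foam from Surfaces to Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cube-root law $\delta l\gtrsim(l\,l_P^2)^{1/3}$ for distance measurements is derived for an isolated clock, and a heavy support evades it. We show that no passive support removes the growth with $l$ once a whole surface or volume is to be mapped. If markers of spacing $a$ fill a closed layer of thickness $b$ in a region of size $l$, then the distances to at least one of them are uncertain by $\delta\gtrsim l_P\sqrt{bl}/a$, in every quantum state. We assume small vibrations, sound no faster than light, and a nearly flat metric on the scale $a$. On larger scales gravity may be strong and without symmetry. The nonlinear Einstein constraint replaces both the hoop conjecture and the holographic principle. The resolution of a single sheet obeys the cube-root law, and thicker layers obey stronger laws, up to $(l\,l_P)^{1/2}$ for a filled volume. Under these assumptions the bound is optimal up to a constant.
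\end{abstract}

\section{Introduction}

Wigner observed that distances must be measured with real clocks and mirrors, and that these obey quantum mechanics \cite{wigner}. K\'arolyh\'azy \cite{kar}, and later Ng and van Dam \cite{nvd}, brought in gravity and arrived at
\begin{equation}
\delta l\gtrsim(l\,l_P^2)^{1/3},\qquad l_P=(\hbar G/c^3)^{1/2}.
\label{cuberoot}
\end{equation}
In Ref.~\cite{ng}, Ng obtains this law in two ways. One uses a free clock no larger than $\delta l$. The other cuts a cube of side $l$ into cubes of side $\delta l$ and limits their number by the holographic principle. The law remains the basis of the holographic model of spacetime foam \cite{sn}.

Its generality is disputed, because a clock need not be free \cite{adler}. Baez and Olson mounted the clock on a heavy elastic rod and were left with $\delta l\gtrsim l_P$ \cite{bo}. Calmet, Graesser and Hsu argued for that same limit for general devices \cite{cgh}. Ng and van Dam replied that Planck-sized cubes would be too numerous for holography \cite{reply}.

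Can the support that steadies one clock steady all the small cubes at once? If not, how large is the uncertainty that remains? Can it be derived from Einstein's equations, with no collapse criterion put in by hand? We answer these questions as follows. Subsection 2.1 extends Wigner's inequality to a marker on an arbitrary causal support. Subsection 2.2 shows that the Einstein constraint forces some marker to have little mass around it. Subsection 2.3 combines the two into our main result, Eq.~(\ref{main}). Section 3 draws the consequences for surfaces and volumes and compares them with earlier bounds. Section 4 shows that the result is optimal. The Appendix contains the geometric part of the proof.

The treatment is semiclassical, as in Ref.~\cite{ng}. The metric is classical and is held at its equilibrium value. The vibrations of the apparatus are quantized in the harmonic approximation, and there is no active feedback. Our theorem is a rigorous statement about this model. It limits how well a region can be mapped with matter, and it makes no claim about metric fluctuations in empty space.

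\section{Quantum Fluctuations of a Grid}

To map a region, one places markers in it and measures the distances between them. A marker may be a clock, a mirror or any labelled piece of matter. Since the geometry may be strongly curved, we define the size of the region intrinsically.

\medskip\noindent
\textbf{(A1) The region.} $X$ is a portion of space diffeomorphic to $S^2\times[-1,1]$, with a smooth metric $g$. Its scalar curvature obeys the Einstein constraint for a system at rest,\footnote{Only the inequality $R\ge16\pi G\rho/c^2$ is used. A positive cosmological constant is therefore allowed.}
\begin{equation}
R=16\pi G\rho/c^2,\qquad\rho\ge0.
\label{constraint}
\end{equation}
Here $\rho$ counts the markers, the supports and everything else. The region has size $l$ in the following sense. There is a smooth function $z:X\to[-l,l]$ with $|\nabla z|\le1$, equal to $-l$ exactly on the inner boundary and to $l$ exactly on the outer one. Moreover, every closed surface separating the two boundaries has area at least $4\pi l^2$.

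\medskip
The flat example is the shell $l\le r\le3l$, with $z=r-2l$.

\medskip\noindent
\textbf{(A2) The grid.} Marker $j$ has a cell $B_j\subset X$. This is a coordinate ball of radius $a$, and the marker lies in the concentric ball of radius $a/2$. In each cell, $g$ is within a factor of two of the Euclidean metric, and the potential of the cell's own contents is moderate:
\begin{equation}
G\int_{B_j}\frac{\rho(y')\,dV}{|y-y'|}\le c^2\qquad(y\in B_j).
\label{potential}
\end{equation}
The cells cover the layer $|z|\le b/2$, where $a\le b\le l$. No point lies in more than $\nu$ cells.

\medskip
Thus $b=a$ describes a single sheet of markers, and $b\sim l$ a filled volume. We write $m_j=\int_{B_j}\rho\,dV$ for the mass in a cell. The letter $C$ denotes numerical constants that may change from line to line.

\subsection{Gedanken Experiment}

Let the markers be attached to any structure in stable equilibrium. Its small displacements $u$ have energy
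\[
\tfrac12\|\dot u\|^2+\tfrac12Q(u),\qquad Q(u)=\langle u,Au\rangle,
\]
where the inner product is weighted by inertia and $A\ge0$ is self-adjoint. When discussing marker $j$, we take $t$ to be its proper time.

Let $x$ be the change in the distance from marker $j$ to some body outside its cell. For bodies of finite size this is a linear observable $x=\langle\xi,u\rangle$. It can be made arbitrarily sharp at a single instant \cite{yuen}. Like Wigner, we therefore ask that it stay sharp for a while, and define
\begin{equation}
\delta=\sup_{0\le t\le T}\Delta x(t),\qquad T=a/c,
\label{delta}
\end{equation}
where $\Delta$ denotes the standard deviation. A longer interval, such as $2l/c$, can only increase $\delta$.

How stiff can the support be? Consider a flat cell and the displacement $w=f\,\mathbf n$. Here $\mathbf n$ is the unit vector along the line of sight, and $f$ equals 1 out to radius $a/2$ and falls linearly to 0 at radius $a$. This changes the distance by one unit. By the dominant energy condition, the inertia per unit volume is at most $2\rho$. The integrand of $Q(w)$ is the acoustic tensor for wave vector $\nabla f$ and polarization $\mathbf n$. If no wave outruns light, it is at most $c^2|\nabla f|^2$ times the inertia. Hence $\|w\|^2\le2m_j$ and $Q(w)\le8m_jc^2/a^2$. To allow for the curvature and tidal forces in a nearly flat cell, we leave the constants free and take this as our last assumption.

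\medskip\noindent
\textbf{(A3) Causality.} There is a constant $K$ such that, for each distance $x$ as above, some displacement $w$ satisfies
\[
\langle\xi,w\rangle=1,\qquad\|w\|^2\le Km_j,\qquad Q(w)\le Km_jc^2/a^2.
\]

Now put $s=1/T$ and $q=e^{-sT}=1/e$, and form the two observables
\[
Y=\int_0^Te^{-st}x(t)\,dt,\qquad Z=q\,x(T)-x(0)+sY.
\]
The standard deviation obeys the triangle inequality, also for noncommuting observables. So in any state, pure or mixed,
\begin{equation}
\Delta Y\le(1-q)\,\delta/s,\qquad\Delta Z\le2\delta.
\label{YZ}
\end{equation}

For a single normalized mode of frequency $\omega$, integration by parts gives $Z=\int_0^Te^{-st}\dot x\,dt$, and $[x(t),\dot x(t')]=i\hbar\cos\omega(t-t')$. Let $\mu$ be the spectral measure of $\sqrt A$ in the vector $\xi$. Summing over modes, we find
\[
\frac{[Y,Z]}{i\hbar}=\int\frac{|1-qe^{i\omega T}|^2}{s^2+\omega^2}\,d\mu(\omega)\ge(1-q)^2\chi(s).
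\]
Here
\begin{equation}
\chi(s)=\langle\xi,(s^2+A)^{-1}\xi\rangle=\sup_u\frac{\langle\xi,u\rangle^2}{s^2\|u\|^2+Q(u)},
\label{chi}
\end{equation}
the second form being the Cauchy--Schwarz inequality together with its case of equality. The uncertainty principle for $Y$ and $Z$, with Eq.~(\ref{YZ}), gives
\begin{equation}
\delta^2\ge\tfrac14(1-q)\,\hbar s\,\chi(s).
\label{general}
\end{equation}
Taking $u=w$ in Eq.~(\ref{chi}) yields $\chi(s)\ge a^2/(2Km_jc^2)$. Since $8/(1-q)<13$, we conclude that
\begin{equation}
\delta^2\ge\frac{\hbar a}{13K\,m_jc}.
\label{wigner}
\end{equation}

For a free clock of mass $m$ one has $\chi=1/(ms^2)$, and Eq.~(\ref{general}) with $T=2l/c$ is Wigner's inequality. Equation~(\ref{wigner}) is what survives of it on an arbitrary support. Mass outside the cell, however great, cannot lower the bound.\footnote{The limit on stiffness set by the speed of sound is the idea of Baez and Olson \cite{bo}. That only causally connected mass counts is the idea of Calmet, Graesser and Hsu \cite{cgh}. Harmonic crystals as supports were considered by Requardt \cite{requardt}.}

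\subsection{The Einstein Constraint}

To defeat Eq.~(\ref{wigner}), one would make every cell heavy. The hoop conjecture suggests that this is impossible, since a total mass of order $lc^2/G$ must be shared among roughly $l^2b/a^3$ cells. But it is a conjecture, and in a strong field the proper mass can far exceed the mass seen from outside. We derive the limit from Eq.~(\ref{constraint}) instead.

Known theorems of this kind, beginning with that of Schoen and Yau \cite{sy}, need a lower bound on the density at every point, or a spectral version of such a bound \cite{hkkz}. A grid may be mostly empty. Our first task is to turn the masses $m_j$ into a spectral bound.

Fix a cell $B=B_j$, and put
\[
U=16\pi G\rho/c^2,\qquad W=\int_BU\,dV=16\pi Gm_j/c^2.
\]
Equation~(\ref{potential}), evaluated at the centre, gives $W\le16\pi a$. Let $\phi$ be a smooth function, with Euclidean mean $\bar\phi$ over $B$. By Lemma 7.16 of Ref.~\cite{gt},
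\[
|\phi(y)-\bar\phi|\le\frac2\pi\,(I|\partial\phi|)(y),\qquad(IF)(y)=\int_B\frac{F(y')\,d^3y'}{|y-y'|^2}.
\]
Regard $I$ as a map from $L^2(B,d^3y)$ to $L^2(B,U\,dV)$. The kernel of $II^*$ is symmetric, positive, and at most
\[
\int_{\mathbb R^3}\frac{d^3y''}{|y-y''|^2\,|y''-y'|^2}=\frac{\pi^3}{|y-y'|}.
\]
Schur's test and Eq.~(\ref{potential}) then give $\|II^*\|\le16\pi^4$. Euclidean gradients and volumes are comparable to those of $g$, so
\[
\int_BU(\phi-\bar\phi)^2\le C\int_B|\nabla\phi|^2.
\]
It follows that
\[
W\bar\phi^2\le2\int_BU\phi^2+2\int_BU(\phi-\bar\phi)^2\le C\int_B\left(|\nabla\phi|^2+U\phi^2\right).
\]

The ordinary Poincar\'e inequality gives $\int_B\phi^2\le Ca^3\bar\phi^2+Ca^2\int_B|\nabla\phi|^2$. We multiply it by $W/a^3$ and use the last display together with $W\le16\pi a$. The result is
\begin{equation}
\frac{Gm_j}{c^2a^3}\int_{B_j}\phi^2\le C_0\int_{B_j}\left(|\nabla\phi|^2+R\phi^2\right),
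\label{cell}
\end{equation}
with a universal constant $C_0$.

Let $m_*$ be the smallest of the $m_j$. Summing Eq.~(\ref{cell}) over the cells, and using $R\ge0$, we obtain
\begin{equation}
V_0\int_{|z|\le b/2}\phi^2\le\int_X\left(|\nabla\phi|^2+R\phi^2\right),\qquad V_0=\frac{Gm_*}{\nu C_0c^2a^3}.
\label{spectral}
\end{equation}
In the Appendix we prove that, in a region of size $l$, such an inequality can hold for all $\phi$ only if $V_0<65/(bl)$. Otherwise the region would contain a separating surface of area less than $4\pi l^2$. Therefore
\begin{equation}
m_*<65\,\nu C_0\,\frac{c^2a^3}{G\,bl}.
\label{mass}
\end{equation}

\subsection{The Uncertainty Relation}

We apply Eq.~(\ref{wigner}) to the lightest cell and eliminate its mass by Eq.~(\ref{mass}). With $C_1^2=845\,K\nu C_0$, this proves our main result.

\begin{theorem}
Assume (A1)--(A3). There is a marker, determined by the equilibrium mass distribution alone, with the following property. In every quantum state, every distance from that marker to a body outside its cell has uncertainty
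\begin{equation}
\delta\ge\frac{l_P}{C_1}\,\frac{\sqrt{bl}}{a}.
\label{main}
\end{equation}
The constant $C_1$ depends only on $K$ and $\nu$.
\end{theorem}

In particular, markers more accurate than Eq.~(\ref{main}) can never cover a closed layer of thickness $b$. Note that (A3) is needed only in the lightest cell. There $Gm_*/(c^2a)\lesssim a^2/(bl)$, so for a fine grid the self-gravity of that cell is weak, however strong the field is on the scale $l$.

\section{From Surfaces to Volumes to Holography}

\subsection{Quantum Gravity Models}

A map resolves nothing finer than its cells, and nothing finer than the jitter of its markers. We therefore define its resolution as $\delta l=\max(a,\delta)$, with $\delta$ taken at the worst marker. Then $\delta l^3\ge a\delta^2$ and $\delta l^4\ge a^2\delta^2$. Since $b\ge a$, the theorem gives both
\begin{equation}
\delta l\ge C_1^{-2/3}\,(l\,l_P^2)^{1/3}\qquad\text{and}\qquad\delta l\ge C_1^{-1/2}\,(b\,l\,l_P^2)^{1/4}.
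\label{resolution}
\end{equation}
The first inequality is the cube-root law (\ref{cuberoot}). It now holds for every closed sheet of markers, whatever its support. The second is stronger as soon as $b\gg(l\,l_P^2)^{1/3}$. The cases are collected in Table~\ref{table}.

\begin{table}[ht]
\centering
\begin{tabular}{llll}\hline
grid & thickness & uncertainty $\delta$ & resolution $\delta l$\\ \hline\hline
single sheet & $a$ & $l_P\,(l/a)^{1/2}$ & $l^{1/3}l_P^{2/3}$\\
thick layer & $b$ & $l_P\,(bl)^{1/2}/a$ & $(b\,l\,l_P^2)^{1/4}$\\
filled volume & $\sim l$ & $l_P\,l/a$ & $l^{1/2}l_P^{1/2}$\\ \hline
\end{tabular}
\caption{Lower bounds, up to constant factors.}
\label{table}
\end{table}

Ref.~\cite{ng} treats the exponents $1/3$ and $1/2$ as rival models, the holographic one and the random-walk one. For material grids both occur, in different geometries. The choice $b=l^\theta l_P^{1-\theta}$, with $1/3\le\theta\le1$, gives the exponent $(1+\theta)/4$ and so fills the interval between them.

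\subsection{The Partitioned Cube}

The holographic argument of Ref.~\cite{ng} concerns a cube, and we can treat that case directly. Suppose that the cells cover a curved cube whose opposite faces are at least a distance $l$ apart.

We use the spectral form of Gromov's cube inequality, due to Hirsch, Kazaras, Khuri and Zhang (Theorem 1.4 of Ref.~\cite{hkkz}). Let $\Lambda$ be the lowest Dirichlet eigenvalue of $-\Delta+R/2$ on a Riemannian 3-cube, and let $\ell_1,\ell_2,\ell_3$ be the distances between opposite faces. The theorem states that if $\Lambda>0$, then
\[
\sum_i\ell_i^{-2}\ge\frac{2\Lambda}{3\pi^2}.
\]
Summing Eq.~(\ref{cell}) over the cells shows that $\Lambda\ge V_0/2$. Hence $V_0\le9\pi^2/l^2$, and the rest of the proof is unchanged. We obtain
\begin{equation}
\delta\gtrsim l_P\,\frac la,\qquad\delta l\gtrsim(l\,l_P)^{1/2}.
\label{cube}
\end{equation}

So the small cubes of side $(l\,l_P^2)^{1/3}$ cannot all be marked with matter. For $l=1$~km, the two scales are $6\times10^{-23}$~m and $1\times10^{-16}$~m. The count $(l/\delta l)^3$ is at most of order $(l/l_P)^{3/2}$, the scaling that 't~Hooft found for the entropy of ordinary matter \cite{thooft}.

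This also bears on the exchange in Refs.~\cite{bo,reply}. A rod may steady one clock far below the cube-root scale. No passive support does so for a whole sheet of spacing $a\ll(l\,l_P^2)^{1/3}$, so no conflict with holography arises.

\subsection{Clocks and Counting}

The closest earlier result is Lloyd's quantum geometric limit \cite{lloyd}; see also Ref.~\cite{ngmap}.\footnote{A recent analysis of gravitating clocks \cite{clocks} concerns errors in time readings. It recovers the cube-root law for a clock as small as its own resolution.} It combines the Margolus--Levitin theorem with a black hole criterion, and allows a region of size $l$ about $lc/l_P^2$ clock ticks per unit time. Lloyd deduced the square-root resolution for a volume, and we claim no novelty for that exponent.

To compare the bounds, write $\delta_*=l_P\sqrt{bl}/a$ for the scale in Eq.~(\ref{main}). If $l^2b/a^3$ clocks each tick once per time $\delta/c$, the count of ticks gives
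\[
\delta\gtrsim\delta_*^2/a.
\]
This agrees with our bound at the extreme $\delta_*\sim a$, where it also suggests the scalings (\ref{resolution}). For markers that are well localized within their cells, it is weaker by the factor $\delta_*/a$. The device-independent limit of Refs.~\cite{bo,cgh} is weaker than ours by the factor $l_P/\delta_*$.

Thus throughout the range $l_P\ll\delta_*\ll a$, Eq.~(\ref{main}) exceeds both earlier bounds by unbounded factors. For a millimetre grid filling a kilometre, $\delta_*\sim10^6\,l_P$, while counting ticks gives about $10^{-20}\,l_P$. To our knowledge Eq.~(\ref{main}) is new, as is the derivation of Eq.~(\ref{resolution}) without a collapse criterion.

\section{Reaching the Bound}

Could the same assumptions give more? We show that they cannot, apart from the constant. For any $a\le b\le l/4$ we construct a system that obeys (A1)--(A3) and in which all distances between markers have uncertainty at most $C\delta_*$.

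Take $X=\{l\le r\le3l\}$ and $z=r-2l$ in Euclidean coordinates. Let
\[
\rho_0=10^{-3}\,\frac{c^2}{G\,bl}.
\]
Choose a smooth radial function $0\le\hat\rho\le\rho_0$ that equals $\rho_0$ on $D=\{|z|\le2b\}$ and vanishes for $|z|\ge3b$. Its Newtonian potential satisfies $0\le\Phi\le48\pi G\rho_0bl<0.16\,c^2$. Put
\[
\Psi=1+\frac{\Phi}{2c^2},\qquad g_{ik}=\Psi^4\delta_{ik},\qquad\rho=\Psi^{-5}\hat\rho.
\]
Then $R=-8\Psi^{-5}\partial^2\Psi$ satisfies Eq.~(\ref{constraint}) exactly. Since $1\le\Psi^4<2$, (A1) holds.

For the centres of the cells, take a maximal set of points in $|z|\le b/2$ with mutual distances at least $a$. Let the markers be balls of radius $a/4$. Then (A2) holds with $\nu=27$. For the vibrations, take
\[
\|u\|^2=\int\hat\rho\,|u|^2\,d^3y,\qquad Q(u)=\frac{c^2}{4}\int\hat\rho\,|\partial u|^2\,d^3y.
\]
All waves have coordinate speed $c/2$, and the displacement $f\,\mathbf n$ verifies (A3).\footnote{We do not derive this $Q$ from an equation of state. The example shows that the theorem is optimal under its assumptions. It does not show that a particular material attains it.}

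Prepare the ground state of the system in which $A$ is replaced by $A+c^2/l^2$, and let it evolve under $A$. Let $x$ now be one component of the mean displacement of a marker, with $\mu$ and $\chi$ defined as before. Write $\Omega^2=\omega^2+c^2/l^2$. For $0\le t\le l/c$,
\begin{align}
\Delta x(t)^2&=\frac\hbar2\int\left(\frac{\cos^2\omega t}{\Omega}+\frac{\Omega\sin^2\omega t}{\omega^2}\right)d\mu\le\hbar\int\frac{d\mu}{\Omega}\nonumber\\
&=\frac{2\hbar}{\pi}\int_0^\infty\chi\left(\sqrt{s^2+c^2/l^2}\,\right)ds.
\label{upper}
\end{align}

To bound $\chi$, let $\phi$ be the relevant component of $u$, and put $E=s^2\|u\|^2+Q(u)$. For $s\ge c/a$, the Cauchy--Schwarz inequality on the marker gives
\[
x^2\le\frac{CE}{\rho_0s^2a^3}.
\]

For $c/l\le s\le c/a$, choose the integer $p\ge0$ with $2^pa\le c/s<2^{p+1}a$. For $0\le k\le p$, let $D_k\subset D$ consist of the points whose radius is within $a$ of that of the marker's centre, and whose direction is within an angle $2^ka/l$ of it. Up to bounded distortion, $D_k$ is a cylinder of radius $2^ka$ and height $a$. Its volume is of order $4^ka^3$, and its Poincar\'e constant is of order $2^ka$.

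The means $\phi_k$ of $\phi$ over these nested sets therefore satisfy
\[
(\phi_{k+1}-\phi_k)^2\le\frac Ca\int_D|\partial\phi|^2,\qquad\phi_p^2\le\frac{Cs^2}{c^2a}\int_D\phi^2.
\]
The first estimate holds for $(x-\phi_0)^2$ as well. Adding the $p+2$ terms gives $x^2\le C(p+2)^2E/(\rho_0c^2a)$. By Eq.~(\ref{chi}), for $s\ge c/l$,
\[
\chi(s)\le\frac{C}{\rho_0c^2a}\,F\!\left(\frac{sa}{c}\right),\qquad
F(\tau)=\begin{cases}(1-\ln\tau)^2,&\tau\le1,\\ \tau^{-2},&\tau\ge1.\end{cases}
\]
The function $F$ is decreasing and has integral 6. Equation~(\ref{upper}) thus gives
\begin{equation}
\Delta x(t)^2\le\frac{C\hbar}{\rho_0ca^2}=10^3C\,\frac{l_P^2\,bl}{a^2}.
\end{equation}

The change in a distance between two markers is a bounded linear combination of such components, so it obeys the same estimate. This matches Eq.~(\ref{main}), and it does so for the whole time $l/c$. Choosing $a\sim\delta_*$ attains the resolutions in Table~\ref{table}.

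\section{Summary and Conclusion}

Within the semiclassical model (A1)--(A3), we have shown the following.

\begin{itemize}
\item Wigner's inequality holds for a supported marker in every quantum state, with the mass of one cell in place of the mass of the clock.
\item The Einstein constraint forces some cell of a closed layer to be light. No symmetry, collapse criterion or holographic bound is needed.
\item Together these give $\delta\gtrsim l_P\sqrt{bl}/a$, which is optimal up to a constant.
\item The cube-root law is the resolution limit for a surface. Thicker layers obey stronger laws, and a filled volume obeys the square-root law.
\end{itemize}

We have not found the best constant, and the theorem does not restore Eq.~(\ref{cuberoot}) for one isolated distance. It remains open whether Eq.~(\ref{main}) survives active feedback, or strongly anharmonic supports.

\appendix
\section{Soap Bubbles and the Density of a Layer}

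We use Gromov's generalized soap bubbles \cite{gromov}, in the weighted form of Chodosh and Li \cite{cl}. The method is standard in the study of scalar curvature. Related estimates, with pointwise positive curvature on one segment of a band, appear in Ref.~\cite{crz}.

\begin{lemma}
Let $X$ have size $l$ in the sense of (A1), and let $0<b\le l$. If the inequality in Eq.~(\ref{spectral}) holds for all smooth $\phi$ on $X$, then $V_0<65/(bl)$.
\end{lemma}

\begin{proof}
Suppose that $V_0\ge65/(bl)$. Choose a smooth function $0\le V\le V_0$ that equals $V_0$ for $|z|\le b/4$ and vanishes for $|z|\ge b/2$. By Eq.~(\ref{spectral}), the lowest Neumann eigenvalue of $-2\Delta+R-V$ is nonnegative. Its eigenfunction is smooth and positive on $X$. Writing it as $e^v$, we have
\begin{equation}
\Delta v+|\nabla v|^2\le\tfrac12(R-V).
\label{super}
\end{equation}

Next choose a smooth function $\eta(z)$ with $|\eta|\le1$ and $|\eta'|\le5/b$, equal to the sign of $z$ for $|z|\ge b/4$. Put
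\[
h=-\eta(z)\,k(z),\qquad k(z)=\frac{5l}{l^2-z^2}.
\]
For $|z|\ge b/4$,
\[
h^2-2|\nabla h|\ge k^2-2|k'|=\frac{25l^2-20l|z|}{(l^2-z^2)^2}\ge\frac5{l^2}.
\]
For $|z|\le b/4$ we have $k\le16/(3l)$ and $|k'|\le3/l^2$, so that $|\nabla h|\le30/(bl)$. Hence, throughout the interior of $X$,
\begin{equation}
V+h^2-2|\nabla h|\ge5/l^2.
\label{barrier}
\end{equation}

The function $h$ tends to $+\infty$ at the inner boundary and to $-\infty$ at the outer one. Fix a smooth collar $\mathcal O_0$ of the inner boundary, and consider
\[
\mathcal A(\mathcal O)=\int_{\partial\mathcal O}e^v-\int_X(1_{\mathcal O}-1_{\mathcal O_0})\,h\,e^v.
\]
Here $\mathcal O$ ranges over the sets of finite perimeter that agree with $\mathcal O_0$ near both boundaries, and $\partial\mathcal O$ is the boundary in the interior of $X$. In dimensions up to seven, for any smooth positive weight and any smooth $h$ with these limits, $\mathcal A$ has a minimizer with smooth boundary (Proposition 12 of Ref.~\cite{cl}, following Zhu \cite{zhu}).

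A curve from the inner to the outer boundary crosses $\partial\mathcal O$ an odd number of times. It therefore crosses some component $\Sigma$ an odd number of times. Since $X$ is simply connected and each boundary is connected, this parity is the same for all such curves. So $\Sigma$ separates the two boundaries, and its area is at least $4\pi l^2$.

Let $n$ be the outward normal of $\Sigma$, $S$ its second fundamental form, $H$ its mean curvature and $K_\Sigma$ its Gauss curvature. Write $v_n=\partial_nv$. The vanishing of the first variation gives $H+v_n=h$. For a normal variation of speed $\psi$, the second variation gives
\[
0\le\int_\Sigma e^v\Big[|\nabla_\Sigma\psi|^2-\big(|S|^2+\mathrm{Ric}(n,n)-\nabla^2v(n,n)+\partial_nh\big)\psi^2\Big].
\]
The Gauss equation and Eq.~(\ref{super}) imply
\begin{align*}
|S|^2+\mathrm{Ric}(n,n)&\ge\tfrac12(R+H^2)-K_\Sigma,\\
\nabla^2v(n,n)&=\Delta v-\Delta_\Sigma v-Hv_n\\
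&\le\tfrac12(R-V)-|\nabla_\Sigma v|^2-v_n^2-\Delta_\Sigma v-Hv_n.
\end{align*}
Take $\psi=e^{-v/2}$. The term $\Delta_\Sigma v$ integrates to zero, and $H^2+2Hv_n+2v_n^2=h^2+v_n^2$. We are left with
\[
0\le\int_\Sigma\Big[K_\Sigma-\tfrac12\big(V+h^2-2|\nabla h|\big)-\tfrac34|\nabla_\Sigma v|^2-\tfrac12v_n^2\Big].
\]
By the Gauss--Bonnet theorem, $\int_\Sigma K_\Sigma\le4\pi$. Equation~(\ref{barrier}) then bounds the area of $\Sigma$ by $8\pi l^2/5$. This is less than $4\pi l^2$, a contradiction.
\end{proof}

\end{document}
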